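\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cch}{cch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Tch}[1]{T_{#1}\text{-}\mathrm{ch}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Circular choosability is polynomially bounded by choosability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Zhu asked whether the circular choice number of a graph is at most linear in its choice number $k$.
The previous bound in terms of $k$ alone was exponential. We prove the bound $O(k^2\log^2 k)$.
For graphs of maximum degree $\Delta$, we also prove the bound $(1+\varepsilon)k+O_\varepsilon(\log^2\Delta)$,
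whose leading term is asymptotically optimal. Both results come from bounds for list colorings in which adjacent
vertices must receive integers differing by more than $r$. In particular, Zhu's question has a positive answer,
and a conjecture of Waters holds, for all graphs with $k\ge c\log^2\Delta$, where $c$ is an absolute constant.
Without a restriction on the degrees, the linear bound remains open.
\end{abstract}

\section{Introduction}

In many variants of graph coloring, the colors of adjacent vertices must be far apart, and not merely distinct.
For positive integers $p$ and $q$, a \emph{$(p,q)$-coloring} of a graph $G$ is a function $\varphi:V(G)\to\{0,\ldots,p-1\}$
such that $q\le|\varphi(u)-\varphi(v)|\le p-q$ for every edge $uv$. Its list version is due to Mohar and to Zhu~\cite{zhu}.
The \emph{circular choice number} $\cch(G)$ is the infimum of the real numbers $t$ such that for all $p$ and $q$, and for all
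lists $L(v)\subseteq\{0,\ldots,p-1\}$ of size at least $tq$, the graph $G$ has a $(p,q)$-coloring from these lists.

Taking $q=1$ shows that $\cch(G)\ge\ch(G)-1$, where $\ch(G)$ is the ordinary choice number.
In 2005, Zhu~\cite{zhu} asked whether conversely $\cch(G)\le\alpha\ch(G)$ for an absolute constant $\alpha$.
He proved that $d$-degenerate graphs have circular choice number at most $2d$ and that this is sharp, so $\alpha$ would have to be at least $2$.
By a theorem of Alon~\cite{alon}, the degeneracy is at most exponential in the choice number, and hence $\cch(G)\le 2^{O(\ch(G))}$.
Havet, Kang, M\"uller and Sereni~\cite{hkms} proved that $\cch(G)=O(\ch(G)+\log|V(G)|)$.
To our knowledge, no subexponential bound depending only on $\ch(G)$ was known.

The same problem arises for list $T$-colorings, studied by Tesman~\cite{tesman} and by Alon and Zaks~\cite{az}.
For an integer $r\ge 0$, a \emph{$T_r$-coloring} assigns integers to the vertices so that the colors of adjacent vertices differ by more than $r$.
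Let $\Tch{r}(G)$ be the least $n$ such that $G$ has a $T_r$-coloring from any lists of $n$ integers; thus $\Tch{0}(G)=\ch(G)$.
Waters~\cite{waters} conjectured that
\begin{equation}\label{eq-waters}
\Tch{r}(G)\le(2r+1)(\ch(G)-1)+1.
\end{equation}
He verified this for $2$-choosable graphs, and used Alon's theorem to obtain a general bound exponential in $\ch(G)$.

We replace these exponential bounds by nearly quadratic ones. All graphs are finite and simple, and logarithms are natural.

\begin{theorem}\label{thm-main}
There is a constant $c$ such that for all integers $k\ge2$ and $r\ge0$, every $k$-choosable graph $G$ satisfies
$$\Tch{r}(G)\le c(r+1)k^2\log^2k.$$
\end{theorem}

Unless the maximum degree is very large, we get a linear bound. Complete graphs show that its leading term is asymptotically optimal.

\begin{theorem}\label{thm-degree}
For every $\varepsilon>0$, there is a constant $c_\varepsilon$ such that for all integers $\Delta\ge2$ and $r\ge0$,
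every graph $G$ of maximum degree at most $\Delta$ satisfies
$$\Tch{r}(G)\le(r+1)\bigl((1+\varepsilon)\ch(G)+c_\varepsilon\log^2\Delta\bigr).$$
\end{theorem}

The consequences for the two problems above are quickly derived.

\begin{corollary}\label{cor-circ}
If $G$ has choice number $k\ge2$, then $\cch(G)\le ck^2\log^2k+1$. If moreover $G$ has maximum degree at most $\Delta$, where $\Delta\ge 2$,
then $\cch(G)\le(1+\varepsilon)k+c_\varepsilon\log^2\Delta+1$ for every $\varepsilon>0$.
\end{corollary}
\begin{proof}
Delete the colors $0,\ldots,q-2$ from all lists. Any two remaining colors differ by at most $p-q$, so a $T_{q-1}$-coloring from the
reduced lists is a $(p,q)$-coloring. Therefore $\cch(G)\le1+\sup_{q\ge 1}\Tch{q-1}(G)/q$, and we apply Theorems~\ref{thm-main} and~\ref{thm-degree}.
\end{proof}

\begin{corollary}\label{cor-waters}
There is a constant $c'$ such that \eqref{eq-waters} holds for all $r\ge 0$ and all graphs $G$ of maximum degree $\Delta\ge2$
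with $\ch(G)\ge c'\log^2\Delta$.
\end{corollary}
\begin{proof}
The case $r=0$ is trivial, so let $r\ge1$ and $k=\ch(G)$. For large $c'$, we have $k\ge6$ and $k\ge8c_{1/8}\log^2\Delta$.
Theorem~\ref{thm-degree} then gives $\Tch{r}(G)\le\frac54(r+1)k\le\frac32(r+1)(k-1)\le(2r+1)(k-1)$.
\end{proof}

We do not settle Zhu's question or Waters' conjecture in full. They remain open for graphs in which $\log^2\Delta$ is large compared to the choice number.

To explain the proof, suppose that we keep only a random set of well separated colors. Then every proper coloring from the remaining lists is a $T_r$-coloring.
However, if the graph is large, some lists become empty. The Lov\'asz Local Lemma does not apply, since distant vertices share colors.
In Section~\ref{sec-local}, we show that such a global random choice can be replaced by local choices that agree along the edges and are good at every vertex.
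This yields Theorem~\ref{thm-degree}. In Section~\ref{sec-unbounded}, we split a $k$-choosable graph into layers of bounded degree,
building on an argument of Zhang~\cite{zhang}, and deduce Theorem~\ref{thm-main}.

\section{Making a random choice locally}\label{sec-local}

We need two standard tools. The first combines the Perron--Frobenius theorem with the perturbation formulas for a simple eigenvalue; see~\cite{kato}.
For a real symmetric matrix $M$, let $\rho(M)$ be its largest eigenvalue. On nonnegative symmetric matrices, $\rho$ is nondecreasing in each entry,
and it lies between the largest entry and the largest row sum.

\begin{theorem}\label{thm-pert}
Let $M(t)$ be a $C^2$ family of real symmetric matrices such that $M(0)$ is nonnegative and irreducible.
Then $M(0)$ has an orthonormal basis of eigenvectors $z_1,z_2,\ldots$ with eigenvalues $\rho_1>\rho_2\ge\cdots$, where all entries of $z_1$ are positive.
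The first and second derivatives of $\rho(M(t))$ at $t=0$ exist and are equal to
$$z_1^TM'(0)z_1\qquad\text{and}\qquad z_1^TM''(0)z_1+2\sum_{i\ge2}\frac{(z_i^TM'(0)z_1)^2}{\rho_1-\rho_i}.$$
\end{theorem}

The second is a version of the Ornstein--Uhlenbeck semigroup. Let $Z$ be a standard normal variable. For functions of $y=(a,b)\in\R^2$, let
$$\LL=(\partial_a+\partial_b)^2-a\partial_a-b\partial_b.$$

\begin{lemma}\label{lemma-ou}
Let $f:\R^2\to\R$ be a smooth function with bounded first and second derivatives, such that $\E f(Z,Z)=0$. For $s\ge0$, let
$$f^s(y)=e^{s/2}\,\E f\bigl(e^{-s}y+\sqrt{1-e^{-2s}}\,(Z,Z)\bigr).$$
Then $f^0=f$ and $\LL f^s=\partial_sf^s-f^s/2$. The first and second derivatives of $f^s$ with respect to $y$ are $O(1)$, and both $f^s(y)$ and
$\partial_sf^s(y)$ are $O(1+\|y\|)$. The implicit constants depend only on the bounds on the derivatives of $f$.
\end{lemma}
\begin{proof}
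For the identity, differentiate under the expectation and use $\E[Zh(Z)]=\E h'(Z)$.
Each differentiation with respect to $y$ produces a factor $e^{-s}$, which gives the bounds on these derivatives.
Since $f$ is Lipschitz, comparison with $\E f(Z,Z)=0$ gives $f^s(y)=O(e^{-s/2}(1+\|y\|))$. The bound on $\partial_sf^s$ follows from the identity.
\end{proof}

Suppose that each vertex $v$ of a graph has a finite set $J_v$ of \emph{indices}, and let $[m]=\{1,\ldots,m\}$.
A \emph{compatible labelling} assigns to each vertex $v$ a partial function $\omega_v$ from $J_v$ to $[m]$, so that
$\omega_u(j)=\omega_v(j)$ whenever $uv$ is an edge and both values are defined.
The next lemma is the core of the paper. It finds a compatible labelling that serves every vertex nearly as well as uniformly random labels do on average.
The way we use a subspace of small codimension and a trace estimate is familiar from discrepancy theory; compare~\cite{lm}.

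\begin{lemma}\label{lemma-local}
For all integers $m,B\ge1$ and every $\varepsilon>0$, there is a constant $C$ for which the following is true.
Let $G$ be a graph of maximum degree at most $\Delta$, where $\Delta\ge2$, and let $n\ge C\log^2\Delta$ be an integer.
For each vertex $v$, let $J_v$ be a set of at most $n$ indices, and for each $j\in J_v$, let $g_{v,j}:[m]\to[0,B]$ be a function.
Then there is a compatible labelling such that every vertex $v$ satisfies
$$\sum_{j\in\dom\omega_v}g_{v,j}(\omega_v(j))\ge\frac1m\sum_{j\in J_v}\sum_{i=1}^mg_{v,j}(i)-\varepsilon n.$$
\end{lemma}
\begin{proof}
We can assume that $G$ is connected and, by scaling, that $B=1$ and $\varepsilon<1$.
Cut the real line into $m$ intervals of Gaussian measure $1/m$, numbered from left to right. For $i\in[m]$, choose a smooth function
$\chi_i:\R\to[0,1]$ with compact support in the interior of the $i$-th interval, such that $\E\chi_i(Z)^2\ge(1-\varepsilon/2)/m$.
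Choose $\theta>0$ so that any two of the supports are at distance at least $\theta$. Let
$$\tau=\min(\theta^3/2,\varepsilon/6),\quad\eta=\tau/16,\quad R=4\Delta n,\quad\lambda=\frac2\tau\log R,\quad\delta=n^{-1/2}.$$
In this proof, the constants in $O(\cdot)$ depend only on $m$ and $\varepsilon$, and $o(1)$ denotes a quantity tending to $0$ as $C\to\infty$,
uniformly in $G$, $\Delta$, $n$ and the functions $g_{v,j}$. Since $n\ge C\log^2\Delta$, each of $1/\lambda$, $1/R$, $\delta$ and $\lambda\delta$ is $o(1)$.

\medskip\noindent\emph{The matrix.}
For each vertex $v$ and each $j\in J_v$, introduce a pair of real variables $x_{v,j}=(a_{v,j},b_{v,j})$, and let $x$ be the vector of all these variables. Put
$$f_{v,j}(a,b)=\sum_{i=1}^mg_{v,j}(i)\bigl(\E\chi_i(Z)^2-\chi_i(a)\chi_i(b)\bigr).$$
These functions satisfy the assumptions of Lemma~\ref{lemma-ou} with uniform bounds. For $s\ge0$, let
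$$F_{v,s}(x)=\frac1n\sum_{j\in J_v}\bigl(f^s_{v,j}(x_{v,j})+\eta\|x_{v,j}\|^2\bigr).$$
Let $\LL_v$ be the sum over $j\in J_v$ of the operator $\LL$ acting on $x_{v,j}$. Since $\LL\|y\|^2=4-2\|y\|^2$, Lemma~\ref{lemma-ou} gives
\begin{equation}\label{eq-drift}
\LL_vF_{v,s}\le\partial_sF_{v,s}-F_{v,s}/2+4\eta.
\end{equation}

We define a measure space of \emph{terms}. Each term is a triple $(u,v,F)$, where $u$ and $v$ are vertices and $F$ is a $C^2$ function of $x$.
Let $\psi(d)=\max(d,0)^3$.
\begin{itemize}
\item For each vertex $v$, we have the \emph{vertex terms} $(v,v,F_{v,s})$ for $s\ge0$, with the measure $e^{-s}\,ds$.
\item For each ordered pair $(u,v)$ of adjacent vertices and each $j\in J_u\cap J_v$, we have two \emph{edge terms of index $j$}, namely
$(u,v,\psi(a_{u,j}-b_{v,j}))$ and $(u,v,\psi(a_{v,j}-b_{u,j}))$, each of measure $1$.
\item For each ordered pair $(u,v)$ of adjacent vertices, we have the term $(u,v,0)$ of measure $1$.
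\end{itemize}
Let $M(x)$ be the matrix whose $(u,v)$ entry is the integral of $e^{\lambda F(x)}$ over the terms $(u,v,F)$.
It is symmetric, nonnegative and irreducible, and it is a $C^2$ function of $x$.
The terms with any given first vertex have total measure at most $1+\Delta(2n+1)\le R$.

The first derivatives of the functions $f^s_{v,j}$ are bounded. Thus there is $K=O(1)$ such that truncating all variables to $[-K,K]$
increases none of the functions $F_{v,s}$. It does not increase the functions of the edge terms either, and so it does not increase $\rho(M(x))$.
Hence $\rho(M(x))$ attains its minimum over all real vectors at a point $x$ with all coordinates in $[-K,K]$.
We fix this point, and write $\rho=\rho(M(x))$. At $x$, the values $F_{v,s}$ and $\partial_sF_{v,s}$ are $O(1)$, the first and second partial
derivatives of $F_{v,s}$ with respect to the coordinates of $x$ are $O(1/n)$, and the values of $\psi'$ and $\psi''$ in the edge terms are nonnegative and $O(1)$.

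We claim that if $C$ is large enough, then
\begin{equation}\label{eq-claim}
\rho<e^{2\lambda\tau}.
\end{equation}
Assume that this is false. We will show that $x$ violates the second-order condition for a minimum.

\medskip\noindent\emph{The first-order condition.}
Let $z_i$ and $\rho_i$ be the eigenvectors and eigenvalues of $M(x)$, as in Theorem~\ref{thm-pert}.
Let $\mu$ be the probability measure on the terms $(u,v,F)$ with density $z_1(u)z_1(v)e^{\lambda F(x)}/\rho$, and let $\E_\mu$ denote the corresponding expectation.
This measure is invariant under exchanging $u$ with $v$, and for each vertex $w$, the probability that $u=w$ is $\pi(w)=z_1(w)^2$.
Since $x$ is a minimum, Theorem~\ref{thm-pert} gives
\begin{equation}\label{eq-first}
\E_\mu[\partial_yF]=0\quad\text{for every direction }y.
\end{equation}
The variable $a_{w,j}$ appears in the edge terms only with the positive sign, and $b_{w,j}$ only with the negative sign.
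The vertex terms at $w$ have probability at most $\pi(w)$. Applying \eqref{eq-first} to these two coordinate directions, we obtain
\begin{equation}\label{eq-spread}
\sum_{e\in\mathcal{E}(w,j)}\mu(e)\psi'_e=O(\pi(w)/n).
\end{equation}
Here $\mathcal{E}(w,j)$ is the set of edge terms of index $j$ with first vertex $w$, and $\psi'_e$ is the value of $\psi'$ at the argument of $\psi$ in the term $e$.

Let $\sigma_i(v)=z_i(v)/z_1(v)$. These functions form an orthonormal basis of $L^2(\pi)$, and $\E_\mu[\sigma_i(u)\sigma_i(v)]=\rho_i/\rho$.
Let $N\ge1$ be the number of eigenvalues satisfying $\rho_i\ge(1-\delta)\rho$, and let $\sigma(v)=(\sigma_1(v),\ldots,\sigma_N(v))$. Then
\begin{equation}\label{eq-sigma}
\E_\mu\|\sigma(u)\|^2=N\qquad\text{and}\qquad\E_\mu\|\sigma(u)-\sigma(v)\|^2\le2\delta N.
\end{equation}
By the Cauchy--Schwarz inequality, this implies
\begin{equation}\label{eq-norms}
\E_\mu\bigl|\|\sigma(u)\|^2-\|\sigma(v)\|^2\bigr|\le\sqrt{8\delta}\,N.
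\end{equation}

\medskip\noindent\emph{The second-order condition.}
Let $J=\bigcup_vJ_v$. Given $\xi=(\xi_j)_{j\in J}$ with $\xi_j\in\R^N$, consider the direction in which both $a_{v,j}$ and $b_{v,j}$ change at the rate
$\langle\sigma(v),\xi_j\rangle$. Let $F'$ and $F''$ be the first and second derivatives of $F$ in this direction, and let $h(w)=\E_\mu[F'\mid u=w]$.
Define a quadratic form in $\xi$ by
$$Q(\xi)=\E_\mu[F'']+\lambda\,\E_\mu[(F')^2]+\frac{2\lambda}{\delta}\,\E_\mu[h(u)^2].$$
By Theorem~\ref{thm-pert}, the second derivative of $\rho(M(x))$ in this direction, divided by $\lambda\rho$, is
$$\E_\mu[F'']+\lambda\,\E_\mu[(F')^2]+2\lambda\sum_{i\ge2}\frac{\bigl(\E_\mu[\sigma_i(u)h(u)]\bigr)^2}{1-\rho_i/\rho}.$$
This number is nonnegative. If $h$ is orthogonal to $\sigma_1,\ldots,\sigma_N$ in $L^2(\pi)$, then it is at most $Q(\xi)$, by Parseval's identity.
As $h$ depends linearly on $\xi$, the form $Q$ is nonnegative on a subspace of codimension at most $N$.
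Moreover, $F''\ge0$ for all terms other than the vertex terms, and so every $\xi$ satisfies
$$Q(\xi)\ge-O(1/n)\sum_{j\in J}\sum_w\pi(w)\langle\sigma(w),\xi_j\rangle^2=-O(1/n)\|\xi\|^2.$$
Computing the trace in an orthonormal basis that extends a basis of the subspace, we conclude that
\begin{equation}\label{eq-lower}
\tr Q\ge-O(N/n).
\end{equation}

\medskip\noindent\emph{An upper bound on the trace.}
We have $\tr Q=\E_\xi Q(\xi)$, where the coordinates of $\xi$ are independent standard normal variables.
We estimate the three summands of $Q$, starting with the second one.
For a vertex term, $\E_\xi(F')^2=O(\|\sigma(u)\|^2/n)$. For an edge term, $\E_\xi(F')^2=O(\|\sigma(u)-\sigma(v)\|^2)$.
By \eqref{eq-sigma}, the second summand contributes $O(\lambda/n+\lambda\delta)N=o(1)N$.

For the third summand, write $h=h_1+h_2$, where $h_1$ comes from the vertex terms and $h_2$ from the edge terms.
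As before, $\E_\xi h_1(w)^2=O(\|\sigma(w)\|^2/n)$. For an edge term $e$ with vertices $u$ and $v$, let $\sigma_e=\sigma(u)-\sigma(v)$. Then
$$h_2(w)=\sum_{j\in J_w}\langle\beta_{w,j},\xi_j\rangle,\quad\text{where}\quad
\beta_{w,j}=\frac1{\pi(w)}\sum_{e\in\mathcal{E}(w,j)}\pm\mu(e)\psi'_e\sigma_e.$$
The Cauchy--Schwarz inequality and \eqref{eq-spread} give
$$\pi(w)\|\beta_{w,j}\|^2\le O(1/n)\sum_{e\in\mathcal{E}(w,j)}\mu(e)\|\sigma_e\|^2.$$
Summing over $w$ and $j$ and using \eqref{eq-sigma}, we get $\E_\xi\E_\mu[h(u)^2]=O(N/n)$.
Since $1/(\delta n)=\delta$, the third summand contributes $O(\lambda\delta)N=o(1)N$.

For the first summand, let $y$ be the direction given by $y_{v,j}=-\|\sigma(v)\|^2x_{v,j}$. By \eqref{eq-first},
$$\E_\xi\E_\mu[F'']=\E_\mu[\E_\xi F''+\partial_yF].$$
For a vertex term, the expression in the last brackets is $\|\sigma(u)\|^2\LL_uF_{u,s}$, which we bound using \eqref{eq-drift}.
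In the expectation, $\partial_sF_{u,s}$ can then be replaced by $1/\lambda$, because integration by parts gives
$$\int_0^\infty(\partial_sF_{u,s})\,e^{\lambda F_{u,s}-s}\,ds\le\frac1\lambda\int_0^\infty e^{\lambda F_{u,s}-s}\,ds.$$
For an edge term, the identity $d\psi'(d)=3\psi(d)$ shows that the expression is
$$-3\|\sigma(u)\|^2F+O\bigl(\bigl|\|\sigma(u)\|^2-\|\sigma(v)\|^2\bigr|+\|\sigma(u)-\sigma(v)\|^2\bigr),$$
and here $F\ge0$. For the remaining terms, both the expression and $F$ vanish. By \eqref{eq-sigma} and \eqref{eq-norms}, the three estimates add up to
\begin{equation}\label{eq-upper}
\tr Q\le(4\eta+o(1))N-\tfrac12\,\E_\mu\bigl[\|\sigma(u)\|^2F\bigr].
\end{equation}

Let $I$ be the indicator of the terms with $F(x)<\tau$, and let $M_0$ be their contribution to $M(x)$.
The matrix $M_0$ is symmetric and its row sums are at most $Re^{\lambda\tau}$. This is at most $\rho/R$, since \eqref{eq-claim} is assumed to fail and $e^{\lambda\tau}=R^2$.
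By the symmetry of $\mu$,
\begin{align*}
\E_\mu\bigl[\|\sigma(u)\|^2I\bigr]&=\E_\mu\bigl[\langle\sigma(u),\sigma(v)\rangle I\bigr]+\tfrac12\,\E_\mu\bigl[\|\sigma(u)-\sigma(v)\|^2I\bigr]\\
&\le\frac1\rho\sum_{i=1}^Nz_i^TM_0z_i+\delta N\le(1/R+\delta)N.
\end{align*}
Every term satisfies $F\ge\tau-O(1)I$, and thus $\E_\mu[\|\sigma(u)\|^2F]\ge(\tau-o(1))N$.
Now \eqref{eq-upper} gives $\tr Q\le(-\tau/4+o(1))N$, which contradicts \eqref{eq-lower} for large $C$. This proves \eqref{eq-claim}.

\medskip\noindent\emph{The labelling.}
Let $\omega_v(j)=i$ if both $a_{v,j}$ and $b_{v,j}$ lie in the support of $\chi_i$, and leave $\omega_v(j)$ undefined if there is no such $i$.
If $uv$ is an edge and $\omega_u(j)>\omega_v(j)$, then $\psi(a_{u,j}-b_{v,j})\ge\theta^3\ge2\tau$.
Then an entry of $M(x)$ is at least $e^{2\lambda\tau}$, contrary to \eqref{eq-claim}. Hence the labelling is compatible.

Finally, $F_{v,s}\ge F_{v,0}-O(s)$, and so the diagonal entry of $M(x)$ at $v$ is at least $e^{\lambda F_{v,0}}/(1+O(\lambda))$.
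By \eqref{eq-claim}, $F_{v,0}\le2\tau+o(1)\le\varepsilon/2$. Therefore
\begin{align*}
\sum_{j\in\dom\omega_v}g_{v,j}(\omega_v(j))&\ge\sum_{j\in J_v}\sum_{i=1}^mg_{v,j}(i)\chi_i(a_{v,j})\chi_i(b_{v,j})\\
&\ge\frac{1-\varepsilon/2}m\sum_{j\in J_v}\sum_{i=1}^mg_{v,j}(i)-\frac{\varepsilon n}2.
\end{align*}
The double sum in the last line is at most $mn$, and the required inequality follows.
\end{proof}

The term $\log^2\Delta$ in Lemma~\ref{lemma-local} cannot be lowered to $\log\Delta$. Otherwise, taking the colors as indices and the two sides
of a bipartite graph as labels, we would obtain the conjecture of Alon and Krivelevich~\cite{ak}, which was disproved by Yu and Yu~\cite{yy}.

Applying the lemma twice removes all conflicts between distinct colors.

\begin{lemma}\label{lemma-spacing}
For every integer $r\ge1$ and every $\varepsilon>0$, there is a constant $C$ for which the following is true.
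Let $G$ be a graph of maximum degree at most $\Delta$, where $\Delta\ge2$, and let each vertex $v$ have a list $L(v)$ of exactly $n\ge C\log^2\Delta$ integers.
Then there are sets $L'(v)\subseteq L(v)$ such that
\begin{itemize}
\item $|L'(v)|\ge\bigl(\frac1{r+1}-\varepsilon\bigr)n$ for every vertex $v$, and
\item if $uv$ is an edge, $a\in L'(u)$ and $b\in L'(v)$, then $a=b$ or $|a-b|>r$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m=\lceil3/\varepsilon\rceil$. Split the integers into \emph{blocks} $B_j=\{jmr,\ldots,(j+1)mr-1\}$, and split each block into $m$ \emph{pieces}
of $r$ consecutive integers. We first discard one piece of each block. Let $J_v$ consist of those $j$ for which $B_j$ meets $L(v)$, and
let $g_{v,j}(i)$ be the number of elements of $L(v)\cap B_j$ outside the $i$-th piece of $B_j$.
Apply Lemma~\ref{lemma-local} with $B=mr$ and with $\varepsilon/3$ in place of $\varepsilon$.
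Let $L_1(v)$ consist of the colors of $L(v)$ that lie in a block $B_j$ with $j\in\dom\omega_v$, but not in its piece number $\omega_v(j)$.
Then $|L_1(v)|\ge(1-2\varepsilon/3)n$. For $a\in L_1(v)\cap B_j$, let $\iota_v(a)=j$ if $a$ lies to the right of the discarded piece,
and $\iota_v(a)=j-1$ otherwise.

Suppose that $uv$ is an edge, $a\in L_1(u)$, $b\in L_1(v)$ and $a\le b\le a+r$. We show that $\iota_u(a)=\iota_v(b)$.
No piece fits strictly between $a$ and $b$. If $a$ and $b$ lie in the same block, then $u$ and $v$ discard the same piece of it, and $a$ and $b$ are on the
same side of this piece. Otherwise, $a\in B_j$ and $b\in B_{j+1}$ for some $j$. Then $a$ is to the right of the piece of $B_j$ discarded by $u$,
and $b$ is to the left of the piece of $B_{j+1}$ discarded by $v$. Thus $\iota_u(a)=j=\iota_v(b)$.

Next, apply Lemma~\ref{lemma-local} to the index sets $\iota_v(L_1(v))$, with the residues modulo $r+1$ as labels, with $B=2mr$, and again with $\varepsilon/3$.
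This time, $g_{v,j}(i)$ counts the colors $a\in L_1(v)$ of residue $i$ with $\iota_v(a)=j$.
Let $\omega'$ be the resulting labelling, and let $L'(v)$ consist of the colors $a\in L_1(v)$ such that $\omega'_v(\iota_v(a))$ is defined and equal to the residue of $a$.
Then
$$|L'(v)|\ge\frac{|L_1(v)|}{r+1}-\frac{\varepsilon n}3\ge\Bigl(\frac1{r+1}-\varepsilon\Bigr)n.$$
If $uv$ is an edge and $a\in L'(u)$ and $b\in L'(v)$ differ by at most $r$, then $\iota_u(a)=\iota_v(b)$. By compatibility,
$a\equiv b\pmod{r+1}$, and so $a=b$.
\end{proof}

To make the constants independent of $r$, we round the colors. For positive integers $r$ and $r_0$,
\begin{equation}\label{eq-round}
\Tch{r}(G)\le\lceil r/r_0\rceil\cdot\Tch{r_0}(G).
\end{equation}
Indeed, let $d=\lceil r/r_0\rceil$. The map $a\mapsto\lfloor a/d\rfloor$ shrinks each list by a factor of at most $d$, and two integers whose images
differ by more than $r_0$ differ by more than $dr_0\ge r$.

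\begin{proof}[Proof of Theorem~\ref{thm-degree}]
The case $r=0$ is trivial. For a fixed $r\ge1$, apply Lemma~\ref{lemma-spacing} with $\frac{\varepsilon}{(1+\varepsilon)(r+1)}$ in place of $\varepsilon$.
If $n\ge C\log^2\Delta$ and $n\ge(1+\varepsilon)(r+1)\ch(G)$, then the sets $L'(v)$ have size at least $\ch(G)$.
So $G$ has a proper coloring from these sets, and it is a $T_r$-coloring. This proves the theorem with a constant depending on both $\varepsilon$ and $r$.

Now choose $r_0$ so that $(1+1/r_0)^2(1+\varepsilon/2)\le1+\varepsilon$. A single constant works for the finitely many values $r\le r_0^2$.
For $r>r_0^2$, we have $\lceil r/r_0\rceil(r_0+1)\le(1+1/r_0)^2r$. The bound then follows from \eqref{eq-round} and from the result for $r_0$ and $\varepsilon/2$.
\end{proof}

\section{Graphs with unbounded degrees}\label{sec-unbounded}

A $k$-choosable graph may have vertices of arbitrarily large degree, but few vertices can have many neighbors in a small set.
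The following statement is Claim~3.1 of Zhang~\cite{zhang}; we include its short proof.

\begin{lemma}[\cite{zhang}]\label{lemma-few}
Let $G$ be a $k$-choosable graph, where $k\ge2$, and let $W\subseteq V(G)$. At most $k^{k+1}|W|$ vertices outside $W$ have $k$ or more neighbors in $W$.
\end{lemma}
\begin{proof}
Let $U$ be the set of these vertices. Give the vertices of $W$ pairwise disjoint lists of size $k$. For each $u\in U$, fix $k$ neighbors in $W$, and form the
list of $u$ by taking one color from each of their lists, uniformly and independently. A given coloring of $W$ extends to $U$ with probability at most $(1-k^{-k})^{|U|}$.
Some coloring always extends, so $k^{|W|}(1-k^{-k})^{|U|}\ge1$. Hence $|U|\le|W|k^k\log k$.
\end{proof}

Zhang used this to split the edges of a $k$-choosable graph into a graph of bounded maximum degree and a graph with an orientation of outdegree less than $k$.
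We need such a partition to respect an ordered sequence of layers. Our estimate on the sizes of the layers resembles the one in~\cite[Lemma~6]{zhang}.

\begin{lemma}\label{lemma-layers}
Let $G$ be a $k$-choosable graph, where $k\ge2$. Let $A=k^{k+1}+1$ and $D=128kA^3$. There is a function $\ell:V(G)\to\{0,1,\ldots\}$ such that every vertex $v$ has
\begin{itemize}
\item at most $D$ neighbors $u$ with $\ell(u)\ge\ell(v)-1$, and
\item fewer than $k$ neighbors $u$ with $\ell(u)\ge\ell(v)+2$.
\end{itemize}
\end{lemma}
\begin{proof}
For $W\subseteq V(G)$, let $X(W)$ be the set of all vertices with at least $k$ neighbors in $W$, and let $Y(W)$ be the set of all vertices with more than $D$ neighbors in $W$.
By Lemma~\ref{lemma-few}, $|X(W)|\le A|W|$. Let $W'$ contain each vertex of $W$ independently with probability $1/(16A^3)$.
The expected number of neighbors in $W'$ of a vertex of $Y(W)$ is at least $8k$. By Chebyshev's inequality, such a vertex lies in $X(W')$ with probability at least $1/2$.
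Consequently,
$$|Y(W)|\le2\,\E|X(W')|\le2A\,\E|W'|=\frac{|W|}{8A^2}.$$

Start with $\ell=0$. As long as some vertex $v$ violates one of the two conclusions, increase $\ell(v)$ by one.
Let $V_i=\{v:\ell(v)\ge i\}$. We claim that $|V_i|\le(2A)^{-i}|V(G)|$ for all integers $i$ throughout this process. This is true at the start.
Consider a step that adds a vertex to $V_{i+1}$, where $i\ge0$; no other of the sets changes. The sets only grow, so each vertex of $V_{i+1}$
still satisfies the condition for which it was added. That is, $V_{i+1}\subseteq Y(V_{i-1})\cup X(V_{i+2})$, and
$$|V_{i+1}|\le\frac{|V_{i-1}|}{8A^2}+A|V_{i+2}|\le(2A)^{-i-1}|V(G)|.$$
This proves the claim. In particular, $\ell$ stays bounded, and the process ends with a function as required.
\end{proof}

It remains to separate the lists of consecutive layers and to color the layers one at a time.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
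The case $r=0$ is trivial, and by \eqref{eq-round} with $r_0=1$, it suffices to consider $r=1$.
Let $\ell$ and $D$ be as in Lemma~\ref{lemma-layers}. Let $G_0$ be the spanning subgraph of $G$ formed by the edges $uv$ with $|\ell(u)-\ell(v)|\le1$.
Then $G_0$ has maximum degree at most $D$, and $\log D=O(k\log k)$. Hence we can choose an integer $n=O(k^2\log^2k)$ with $n\ge32k$ that is large
enough for the two applications of the lemmas below. Let $L$ assign a list of $n$ integers to each vertex.

Apply Lemma~\ref{lemma-spacing} to $G_0$ with $r=1$ and $\varepsilon=1/6$. We obtain sets $L'(v)\subseteq L(v)$ of size at least $n/3$, such that for each edge $uv$ of $G_0$,
no element of $L'(u)$ differs by exactly one from an element of $L'(v)$.

Next, apply Lemma~\ref{lemma-local} to $G_0$ with $J_v=L'(v)$, $m=2$, $B=1$ and $\varepsilon=1/24$, where $g_{v,j}(i)$ is $1$ if $i\equiv\ell(v)\pmod2$ and $0$ otherwise.
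Let $L''(v)$ consist of the colors $j\in\dom\omega_v$ with $\omega_v(j)\equiv\ell(v)\pmod2$. Then $|L''(v)|\ge n/6-n/24\ge4k$.
By compatibility, $L''(u)$ and $L''(v)$ are disjoint whenever $uv$ is an edge with $|\ell(u)-\ell(v)|=1$.

We color the layers $\ell^{-1}(i)$ in decreasing order of $i$. When we reach a layer, each of its vertices $v$ has fewer than $k$ neighbors $u$ with
$\ell(u)\ge\ell(v)+2$, and these are already colored. For each such $u$, remove from $L''(v)$ the integers within distance one of the color of $u$.
At least $k$ colors remain. Since $G$ is $k$-choosable, the subgraph induced by the layer has a proper coloring from the remaining lists.

In the resulting coloring, the ends of each edge outside $G_0$ have colors differing by at least two, by construction.
The ends of each edge of $G_0$ have distinct colors, and by the choice of $L'$, these colors do not differ by one.
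We have thus found a $T_1$-coloring of $G$ from the lists $L$.
\end{proof}

\begin{thebibliography}{11}

\bibitem{alon}
N.~Alon, Degrees and choice numbers, \emph{Random Structures Algorithms} 16 (2000), 364--368.

\bibitem{ak}
N.~Alon and M.~Krivelevich, The choice number of random bipartite graphs, \emph{Ann. Comb.} 2 (1998), 291--297.

\bibitem{az}
N.~Alon and A.~Zaks, $T$-choosability in graphs, \emph{Discrete Appl. Math.} 82 (1998), 1--13.

\bibitem{hkms}
F.~Havet, R.~J. Kang, T.~M\"uller and J.-S. Sereni, Circular choosability, \emph{J. Graph Theory} 61 (2009), 241--270.

\bibitem{kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{lm}
S.~Lovett and R.~Meka, Constructive discrepancy minimization by walking on the edges, \emph{SIAM J. Comput.} 44 (2015), 1573--1582.

\bibitem{tesman}
B.~A. Tesman, List $T$-colorings of graphs, \emph{Discrete Appl. Math.} 45 (1993), 277--289.

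\bibitem{waters}
R.~J. Waters, Some new bounds on $T_r$-choosability; see also \emph{Graph Colouring and Frequency Assignment}, Ph.D. thesis, London School of Economics, 2005.

\bibitem{yy}
J.~Yu and G.~Yu, A counterexample to the Alon--Krivelevich conjecture and a new lower bound for choosability of bipartite graphs, arXiv:2610.42094.

\bibitem{zhang}
X.~Zhang, The list packing number is polynomially bounded by the choice number, arXiv:2612.45165.

\bibitem{zhu}
X.~Zhu, Circular choosability of graphs, \emph{J. Graph Theory} 48 (2005), 210--218.

\end{thebibliography}

\end{document}
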